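\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\inorm}[1]{\|#1\|_{\mathrm{int}}}

\title[Exponent patterns at every shift]{Almost primes at a fixed distance, the parity problem, and exponent patterns at every shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

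\begin{document}

\maketitle

\section{Introduction}

Erd\H{o}s and Mirsky asked whether the divisor function satisfies $d(x)=d(x+1)$ infinitely often, and Heath-Brown \cite{Heat} showed that it does. Goldston, Graham, Pintz and Y{\i}ld{\i}r{\i}m \cite{Gold2} were able to prescribe the common value, by giving $x$ and $x+1$ the exponent pattern $\{2,1,1,1\}$ and hence $24$ divisors. With Panidapu and Schettler \cite{Gold3} they then treated $x$ and $x+n$ for every $n$. There the common pattern is $\{2,1,1,1,1\}$ if $2\mid n$ or $15\nmid n$, and $\{3,2,1,1,1,1,1\}$ otherwise. They obtain smaller patterns for some shifts, such as $\{1,1,1,1\}$ when $4\mid n$. We prove that this last pattern occurs for every shift. Thus for each $n\geq 1$,
\begin{equation}\label{sixteen}
d(x)=d(x+n)=16 \mbox{ for infinitely many squarefree $x$ and $x+n$.}
\end{equation}
To our knowledge this is new even for $n=1$. It is a case of Theorem \ref{main}, in which the two patterns need not agree. We can give $x$ and $x+n$ any two patterns that contain at least two $1$'s each and at least seven $1$'s between them, provided that for odd $n$ they have at least eight entries between them. The number of such $x\leq X$ is $\gg X(\log X)^{-2-\varepsilon}$, where the expected order is $X(\log X)^{-2}$ times a power of $\log\log X$.

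The papers \cite{Gold2,Gold3} rest on a theorem about products of two primes in triples of linear forms \cite{Gold1}. We instead multiply the pair $x$, $x+n$ by auxiliary primes and study the resulting graph. This idea is due to Tao \cite{Tao}, and trace methods for such graphs were developed by Helfgott and Radziwi{\l}{\l} \cite{HR} and Pilatte \cite{Pil}. The closest earlier work in method is the paper of OpenAI \cite{OA1} on weighted dilation graphs. From it we take the idea of attaching many prime labels to a vertex and releasing only a few along each edge, and the idea of comparing with independent labels while remembering the released primes; see also Walsh \cite{Wal}. Related methods determine the behaviour of the M\"obius function on shifted primes \cite{OA2,LWW}, without prescribing the number of prime factors.

We use no theorem from these works on graphs. Our vertices carry nearly $\log X$ labels, and we pass from a periodic model to the integers by the large sieve, one step at a time. This saves a large enough power of $\log X$ with only five small primes in $x(x+n)$. Remark \ref{limit} describes the patterns that we do not reach.

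\section{Notation and Preliminaries}

The \emph{exponent pattern} of a positive integer is the multiset of exponents in its prime factorization. We fix an integer $n\neq0$, a number $0<\delta\leq 1/100$, and a pair $(r,s)$ equal to $(1,4)$ or $(2,3)$. Implied constants may depend on all fixed data, and $A$, $A'$ denote arbitrarily large fixed constants. For large $X$ put
\begin{gather*}
L=\log X,\qquad P=\exp(L^\delta),\\
J=\lfloor L^{0.9}\rfloor,\qquad k=\lceil L^{0.92}\rceil,\qquad K=\lceil L^{0.95}\rceil .
\end{gather*}
Then
\begin{equation}\label{sizes}
J\log P=o(k),\qquad k\log L=o(K),\qquad K\log P=o(L).
\end{equation}
A quantity is \emph{negligible} if it is $O(P^{-c})$ for a fixed $c>0$, and $\approx$ denotes equality up to an error of negligible norm. A factor $L^{O(1)}$ does not affect this.

Let $\cP$ be the set of primes in $(P,2P]$, and put
\[ N=|\cP|,\qquad \lambda=\sum_{p\in\cP}\frac1p,\qquad \nu(p)=\frac1{\lambda p}. \]
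Thus $\lambda\asymp L^{-\delta}$, $N\asymp\lambda P$, and $\nu$ is a probability measure on $\cP$. The letters $S$ and $Q$ denote subsets of $\cP$. We write $[S]=\prod_{p\in S}p$ and $\nu(S)=\prod_{p\in S}\nu(p)$. A positive integer up to $X^2$ has at most $L$ prime factors in $\cP$. Divide $(P,2P]$ into $J$ equal intervals, and call the set $\beta$ of primes in one of them a \emph{bin}. By the prime number theorem, its measure $\nu_\beta=\sum_{p\in\beta}\nu(p)$ is $\asymp1/J$.

Arithmetic functions are taken to vanish at non-integers. Let $\theta(b)=\log b$ for prime $b$, and $\theta(b)=0$ otherwise. Let $\Lambda^\sharp(b)=\prod_{p\leq2P}(1-1/p)^{-1}$ if $b$ has no prime factor up to $2P$, and $\Lambda^\sharp(b)=0$ otherwise. Put $\Lambda^\flat=\theta-\Lambda^\sharp$. We need the following standard facts.

\begin{enumerate}[(i)]
\item By the fundamental lemma of the sieve \cite[Ch.~6]{IK}, there is a majorant $\Lambda^+(b)=\sum_{e\mid b}\xi_e\geq\Lambda^\sharp(b)$, with $\xi_e\ll L$ supported on divisors $e\leq X^{1/10}$ of $\prod_{p\leq 2P}p$, such that
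\[ \sum_{b\leq Y}\bigl(\Lambda^+(b)-\Lambda^\sharp(b)\bigr)\ll Y\exp(-L^{1/2})\qquad(X^{0.9}\leq Y\leq X). \]
\item By the same lemma and the Bombieri--Vinogradov theorem \cite[Ch.~17]{IK}, for these $Y$ we have
\[ \sum_{q}\max_{a}\max_{Y'\leq Y}\Bigl|\sum_{\substack{b\leq Y'\\ b\equiv a\ (q)}}\Lambda^\flat(b)\Bigr|\ll YL^{-A}, \]
where $q\leq X^{1/3}$ has no prime factor above $2P$.
\item By Vinogradov's estimates \cite[Ch.~13]{IK}, for each $A$ there is an $A'$ with the following properties. Unless $\alpha$ is within $L^{A'}/P$ of a fraction with denominator at most $L^{A'}$, we have $|\sum_{p\in\beta}\nu(p)e(\alpha p)|\leq L^{-A}$. Unless it is within $L^{A'}/P^2$ of such a fraction, the kernel $e(\alpha pp')$ has operator norm at most $L^{-A}$ on $L^2(\cP,\nu)$.
\item Let $\chi$ be a character modulo $q\leq L^{A'}$, let $X^{1/20}\leq Y\leq X$ and $|t|\leq X^3$, and let $I\subset[Y,2Y]$ be an interval. For a fixed $c>0$,
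\[ \sum_{m\in I}\frac{\chi(m)}{m^{it}}\ll\frac{qY}{1+|t|}+Y^{1-c},\qquad \sum_{m\in I}\frac{\mu(m)\chi(m)}{m^{it}}\ll YL^{-A}. \]
The first bound follows from van der Corput's derivative tests \cite[Ch.~8]{IK}. For the second see \cite[Lemma 3.9]{MSTT}.
\item If $a_m$ is supported on $m\asymp Y$ and $1\leq h\leq Y^{1/2}$, then
\[ \frac1Y\int\Bigl|\frac1h\sum_{x<m\leq x+h}a_m\Bigr|^2dx\ll\max_{Y'\geq Y/h}\frac{Y}{hY'}\int_{-Y'}^{Y'}\Bigl|\sum_m\frac{a_m}{m^{1+it}}\Bigr|^2dt, \]
by the Parseval argument of \cite[Lemma 14]{MR}. The last integral is $\ll(Y'+Y)\sum|a_m|^2/m^2$ by the mean value theorem.
\end{enumerate}

Let $G$ be a real function supported on integers $v\asymp X/P^s$ with no prime factor in $\cP$. Suppose that $G\ll L$ and $\sum_vG(v)^2\ll LX/P^s$. For a bin $\beta$ put
\[ \Phi_\beta(z)=\sum_{p\in\beta}\ \sum_{p_1,\ldots,p_s\in\cP}G\Bigl(\frac{z}{pp_1\cdots p_s}\Bigr). \]
We call $G$ \emph{balanced} if, for all $A$ and $A'$,
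\begin{equation}\label{balanced}
\sum_{z\in\Z}\Bigl|\frac1T\sum_{h=1}^T\Phi_\beta(z+qh)\Bigr|^2\ll PXL^{-A}
\end{equation}
uniformly in $\beta$ and in integers $1\leq q\leq L^{A'}$ and $PL^{-A'}\leq T\leq P$. Our results come from combining the next two theorems. The first is proved in Sections \ref{labels}--\ref{integers}.

\begin{thm}\label{variance}
Let $G$ be balanced, and put
\[ \Gamma(u)=\sum_{|Q|=r}\ \sum_{|Q'|=s}G\Bigl(\frac{[Q]u+n}{[Q']}\Bigr). \]
Then $\sum_u^*\Gamma(u)^2\ll\lambda^5J^{-5/2}LP^rX$, where the star restricts the sum to integers with no prime factor in $\cP$.
\end{thm}

The second follows the method of Matom\"aki and Radziwi{\l}{\l} \cite{MR}, as applied to almost primes by Ter\"av\"ainen \cite{Ter}.

\begin{thm}\label{primes}
Fix a positive integer $c'$ and a smooth real function $\varpi$ supported in $[1,2]$. Then $G(v)=\Lambda^\flat(v/c')\varpi(vP^s/X)$ is balanced.
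\end{thm}
\begin{proof}
The support and size conditions are clear. The function $\Phi_\beta$ is $O(L^{O(1)})$, and it is supported on numbers $c'z\asymp PX$ with $z$ free of primes up to $P$. The inner sum in \eqref{balanced} runs over one residue class modulo $q$ in an interval of length $qT$. At a cost of $L^{O(1)}$ we detect the class by characters $\chi$ modulo $q$. The Dirichlet polynomial of $\Phi_\beta(c'z)\chi(z)$ is $\cD_\beta\cD_\cP^s\cD$, where
\[ \cD_\beta(t)=\sum_{p\in\beta}\frac{\chi(p)}{p^{1+it}},\qquad \cD(t)=\sum_b\frac{G(c'b)\chi(b)}{b^{1+it}}, \]
and $\cD_\cP=\sum_\beta\cD_\beta$. By (v) it is enough to prove, for all $A$ and $A'$, that
\[ \int_{|t|\leq XL^{A'}}|\cD_\beta(t)\cD_\cP(t)^s\cD(t)|^2\,dt\ll L^{-A}. \]
The integral of $|\cD_\cP^s\cD|^2$ is $\ll L^{A'+O(1)}$, so we may discard the $t$ for which $|\cD_\beta(t)|$ is less than a large fixed power of $1/L$. By \cite[Lemma 8]{MR}, a $1$-separated set $\cT$ of the remaining $t$ has at most $\exp(O(L^{1-\delta}\log L))=X^{o(1)}$ elements. Since $|\cD_\beta|,|\cD_\cP|\leq1$, it remains to show that $\sum_{t\in\cT}|\cD(t)|^2\ll L^{-A}$.

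The first bound in (iv) and duality give the Hal\'asz--Montgomery inequality
\begin{equation}\label{halasz}
\sum_{t\in\cT}\Bigl|\sum_{m\asymp Y}\frac{a_m}{m^{1+it}}\Bigr|^2\ll\frac LY\sum_m|a_m|^2\qquad(X^{1/20}\leq Y\leq X).
\end{equation}
Let $A_0$ be large in terms of $A$ and of the bound for $q$. The points $|t|\leq L^{A_0}$ are covered by (ii) and partial summation.

For the other points we replace $\Lambda^\flat$ by $\Lambda-\Lambda^+$. The difference has mean square $O(L^{-A})$ for every $A$, by (i) and the bound $\Lambda^+(b)\ll Ld(b)$, so \eqref{halasz} covers it. Now apply Vaughan's identity to $\Lambda$ with both parameters $X^{1/10}$. This writes $(\Lambda-\Lambda^+)(b)$ in terms of sums
\[ \sum_{\substack{em=b\\ e\leq X^{1/5}}}a_e,\qquad \sum_{\substack{em=b\\ e\leq X^{1/5}}}a_e\log m,\qquad \sum_{\substack{em=b\\ e,m>X^{1/10}}}\mu(e)a_m, \]
with coefficients $O(L)$. By (iv), the first two contribute $O(L^3(q/|t|+X^{-c}))$ to $\cD(t)$. The squares of these bounds have sum $O(L^{-A})$ over $t\in\cT$ with $|t|>L^{A_0}$. In the third sum we split $e$ and $m$ dyadically and separate them in $\varpi$ by Mellin inversion. The polynomial in $e$ saves any power of $L$ pointwise by (iv), and \eqref{halasz} applies to the polynomial in $m$ on each translate of $\cT$.
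\end{proof}

\section{Arbitrary Shifts}

\begin{thm}\label{main}
Let $n$ be a positive integer. Let $\mathscr A$ and $\mathscr B$ be exponent patterns which contain at least two $1$'s each and at least seven $1$'s between them. If $n$ is odd, suppose also that they have at least eight entries between them. Then for every $\varepsilon>0$ and all large $X$, there are
\[ \gg\frac{X}{(\log X)^{2+\varepsilon}} \]
positive integers $x\leq X$ such that $x$ has pattern $\mathscr A$ and $x+n$ has pattern $\mathscr B$.
\end{thm}
\begin{proof}
By exchanging the patterns and changing the sign of $n$ if necessary, we may assume that $\mathscr A$ contains $r+1$ ones and $\mathscr B$ contains $s+1$ ones, for one of our two pairs $(r,s)$. Remove these seven entries. Choose positive integers $c$ and $c'$ having the remaining patterns, such that $c$, $c'$, $n$ are pairwise coprime and $cc'n$ is even. For odd $n$ this is possible because an entry remains, and we assign it to the prime $2$.

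Take $0\leq\varpi\leq1$ as in Theorem \ref{primes}, not identically zero, and put
\[ \Sigma(f_1,f_2)=\sum_{|Q|=r}\ \sum_{|Q'|=s}\ \sum_{c[Q]a+n=c'[Q']b}f_1(a)f_2(b)\,\varpi\Bigl(\frac{c'bP^s}X\Bigr). \]
Here $a\asymp X/P^r$. We have
\[ \Sigma(\theta,\theta)=\Sigma(\Lambda^\sharp,\Lambda^\sharp)+\Sigma(\Lambda^\flat,\Lambda^\sharp)+\Sigma(\theta,\Lambda^\flat), \]
and we treat the three terms in turn.

For disjoint $Q$ and $Q'$, the solutions are $a=a_0+c'[Q']m$ and $b=b_0+c[Q]m$, and $\varpi\gg1$ on an interval of $m$ of length $\asymp X/P^5$. A prime dividing the leading coefficient of one of these forms does not divide its constant term, since it does not divide $n$. So each prime divides $ab$ for at most two classes of $m$. The prime $2$ does so for only one class, since $cc'n$ is even. The fundamental lemma in dimension two gives
\[ \Sigma(\Lambda^\sharp,\Lambda^\sharp)\gg N^5X/P^5\asymp\lambda^5X. \]

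In the second term, (i) lets us replace $\Lambda^\sharp(b)$ by $\Lambda^+(b)$ with error $O(XL^{-A})$. Fix $Q$. For each $Q'$ and $e$, the congruence $c[Q]a+n\equiv0\pmod{c'[Q']e}$ is either insoluble or defines one class to this modulus, because $\gcd(c[Q],n)=1$. Each modulus arises at most $L^s$ times. By (ii) and partial summation, $\Sigma(\Lambda^\flat,\Lambda^\sharp)\ll XL^{-A}$.

The third term is $\sum_a\theta(a)\Gamma(ca)$, with $G$ as in Theorem \ref{primes}. By the Cauchy--Schwarz inequality and Theorem \ref{variance},
\[ \Sigma(\theta,\Lambda^\flat)\ll\Bigl(\frac{LX}{P^r}\Bigr)^{1/2}\bigl(\lambda^5J^{-5/2}LP^rX\bigr)^{1/2}\ll\lambda^5XL^{-1/10}. \]

Hence $\Sigma(\theta,\theta)\gg\lambda^5X$. Each nonzero term is $O(L^2)$ and gives a different integer $x=c[Q]a\asymp X$, and $x$ and $x+n$ have the required patterns. So there are $\gg XL^{-2-5\delta}$ such integers. Take $5\delta\leq\varepsilon$ and rescale $X$.
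\end{proof}

\begin{cor}
Let $n$ be a positive integer. Any two patterns containing $\{1,1,1,1\}$ are the patterns of $x$ and $x+n$ for infinitely many $x$. In particular, \eqref{sixteen} holds, and the pair $(d(x),d(x+n))$ takes any two positive multiples of $16$ as its value infinitely often.
\end{cor}

This contains both main theorems of \cite{Gold3}. Theorem \ref{main} also shows that every even number is infinitely often the difference between a product of five distinct primes and a product of two.

\begin{rem}\label{limit}
One expects a single $1$ in each pattern to be enough, subject to a condition at the prime $2$. That statement includes the twin prime conjecture, and we do not prove it. Nor do we reach the common pattern $\{1,1,1\}$, or recover the pattern $\{2,1,1,1\}$ that \cite{Gold2,Gold3} obtain for certain shifts. Our argument needs $J^{(r+s)/2}$ to exceed $L^2$, while \eqref{sizes} forces $J<L$. So the case $r=s=2$ is just out of its range.
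\end{rem}

\section{Integers with Labels}\label{labels}

A set of primes from $\cP$, which we call \emph{labels}, is \emph{generic} if for each $t\leq4$ and each $p\in\cP$, no nonzero class modulo $p$ contains $[Q]$ for more than $70$ of its subsets $Q$ of size $t$. Subsets of a generic set are generic.

\begin{lem}\label{generic}
\begin{enumerate}[(a)]
\item All but a negligible proportion of the sets of $J+s$ labels are generic.
\item Let $t\leq4$, let $W$ be a set of $J+t$ labels, and let $p\in\cP\setminus W$. There are $O(1)$ sets $Q\subset W$ of size $t$ such that $W\setminus Q$ is generic and $[W\setminus Q]$ lies in a given class modulo $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\binom84=70$, a set which is not generic has subsets $Q_1\neq Q_2$ and $Q_3\not\subset Q_1\cup Q_2$ of the same size whose products lie in one nonzero class modulo some $p\in\cP$. Fix the positions of these subsets, and all the labels except one in $Q_3\setminus(Q_1\cup Q_2)$. There are at most four choices of $p$ dividing $[Q_1]-[Q_2]$, and each allows at most one value of the last label. So the proportion in (a) is $O(J^{12}/N)$.

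For (b), let $Q_0$ be one such set. For any other, $Q\cap Q_0$ determines $[Q\setminus Q_0]$ modulo $p$, and $Q\setminus Q_0$ lies in the generic set $W\setminus Q_0$.
\end{proof}

Let $\cH_j$ be the space of finitely supported functions $\psi(y,S)$ with $y\in\Z$, $|S|=j$ and $[S]\mid y$. Let $\cH_{J,t}$ be the corresponding space of functions $\psi(y,S,Q)$, where $S$ and $Q$ are disjoint, $|S|=J$, $|Q|=t$ and $[S][Q]\mid y$. The squared norms are
\[ j!\,\lambda^{-j}\sum|\psi(y,S)|^2\qquad\mbox{and}\qquad J!\,t!\,\lambda^{-J-t}\sum|\psi(y,S,Q)|^2. \]
Define $C_t:\cH_J\to\cH_{J,t}$ and $D_\beta:\cH_J\to\cH_{J-1}$ by
\[ C_t\psi(y,S,Q)=\psi(y,S),\qquad D_\beta\psi(y,S)=\frac1\lambda\sum_{\substack{p\in\beta\setminus S\\ p\mid y}}\psi(y,S\cup\{p\}). \]
Then $C_t^*\psi(y,S)=t!\lambda^{-t}\sum_Q\psi(y,S,Q)$. On $\cH_j$ we have the unitary shifts $U_m\psi(y,S)=\psi(y+m[S],S)$, and we write $U=U_n$. On $\cH_{J,t}$ we use four commuting self-adjoint contractions:
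\begin{itemize}
\item $\cS$ averages over all ways of dividing $S\cup Q$ into sets of sizes $J$ and $t$;
\item $\cK\psi(y,S,Q)$ is the average of $\psi(y,(S\setminus Q')\cup Q,Q')$ over $Q'\subset S$ with $|Q'|=t$;
\item $\cG$ multiplies by the indicator that $S\cup Q$ is generic;
\item $\rho$ multiplies by the indicator of $\omega^*=0$, where $\omega^*$ is the number of primes of $\cP\setminus(S\cup Q)$ dividing $y$.
\end{itemize}

Next we build an operator which removes functions having large means on short progressions. Let $R=\lceil L^{A_1}\rceil$, where the constant $A_1$ will be fixed in Lemma \ref{ideal}. Put
\begin{gather*}
T=\lfloor P/(20R^2)\rfloor,\qquad \tau=R^{-1}L^{-3},\qquad g=\lceil RL^{53}\rceil,\\
A_q=\frac1T\sum_{h=1}^TU_{qh},\qquad B=\sum_\beta\sum_{q\leq R}(A_qD_\beta)^*A_qD_\beta,\qquad F=(1-\tau B)^g.
\end{gather*}
All the integers $y$ that occur below lie in $[X^{1/2},X^2]$, and we regard the operators as compressed to this range. There $\|C_t\|^2\leq(L/\lambda)^t$ and $\|D_\beta\|^2\leq L/\lambda$, so $0\leq\tau B\leq1$. In particular,
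\begin{equation}\label{filter}
\|1-\tau B\|\leq1,\qquad \|\psi-F\psi\|\leq g\tau\|B\psi\|.
\end{equation}
Finally put
\[ V=C_s^*\cS\cG\rho,\qquad \cN=C_r^*\cK\rho C_r,\qquad \cW=V^*FU^*\cN UFV. \]
The operator $\cW$ is self-adjoint on $\cH_{J,s}$, and it moves $y$ by at most $H=\lceil(2P)^{J+2}\rceil$. Put $Y=\lceil X(2P)^{J+5}\rceil$ and $\eta=\lambda^{-5}J^{-5/2}$.

\begin{thm}\label{form}
If $f\in\cH_{J,s}$ is supported on $X\leq y\leq Y$ and $f\ll L$, then
\[ \langle\cW f,f\rangle\ll\eta\|f\|^2+2^{-k}X. \]
\end{thm}

We prove this in Section \ref{integers}. First we show that it suffices.

\begin{proof}[Proof of Theorem \ref{variance}]
Write $(N)_j=N(N-1)\cdots(N-j+1)$ and $\cU=\lambda^{-J}(N)_JX$. Take $f(y,S,Q)=G(y/[S\cup Q])$. Then $\cS f=\rho f=f$, and
\[ \|f\|^2=\lambda^{-J-s}(N)_{J+s}\sum_vG(v)^2\ll L\,\cU. \]
Let $\phi=C_s^*f$. By Lemma \ref{generic}(a), $\|Vf-\phi\|^2/\cU$ is negligible.

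For $|S|=J-1$, the value $\lambda^{s+1}D_\beta\phi([S]z,S)$ is the sum defining $\Phi_\beta(z)$, without the terms in which a prime is repeated or lies in $S$. This omits $O(JN^s)$ tuples of primes. So the omitted part is at most $L^{O(1)}$ pointwise, and the sum of its squares over $z$ is at most $L^{O(1)}X$. Hence \eqref{balanced} gives $\|A_qD_\beta\phi\|^2\ll L^{-A}\cU$ for every $A$, and the same bound follows for $\|B\phi\|^2$. By \eqref{filter} and Theorem \ref{form},
\begin{equation}\label{upper}
\langle\cN U\phi,U\phi\rangle=\langle\cW f,f\rangle+O(L^{-A}\cU)\ll\eta L\,\cU.
\end{equation}

On the other hand, the left side is
\[ J!\,r!\binom Jr^{-1}\lambda^{-J-r}\sum U\phi(y,S\cup Q')\,U\phi(y,S\cup Q). \]
Here $S$, $Q$, $Q'$ are disjoint sets of sizes $J-r$, $r$, $r$, and $y=[S][Q][Q']u$, where $u\asymp X/P^r$ has no prime factor in $\cP$ other than these labels. Moreover,
\[ U\phi(y,S\cup Q')=s!\,\lambda^{-s}\sum_{Q''}G\Bigl(\frac{[Q]u+n}{[Q'']}\Bigr), \]
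where $Q''$ has size $s$ and is disjoint from $S\cup Q'$. This is at most $L^{O(1)}$.

Fix $u$, and let $S$, $Q$, $Q'$ vary independently. Outside a proportion $O(JL/N)$ of the choices, the three sets are disjoint, no label divides $u$, no label of $S\cup Q'$ divides $[Q]u+n$, and no label of $S\cup Q$ divides $[Q']u+n$. For the remaining choices the restrictions on $Q''$ have no effect. So the left side of \eqref{upper} is
\[ r!^2s!^2\lambda^{-J-r-2s}(N)_{J-r}\Bigl(\sum\nolimits_u^*\Gamma(u)^2+O(L^{O(1)}P^{r-1}X)\Bigr). \]
The factor in front is $\asymp\cU/(\lambda^{10}P^rX)$, and the theorem follows from \eqref{upper}.
\end{proof}

\section{The Periodic Model}

In this section the residues of $y$ modulo the primes of $\cP$ are made exactly independent. The \emph{model} of $\cH_j$ consists of functions $w(y,h,S)$, where $y$ is a residue modulo $[\cP]$ divisible by $[S]$, and $h\in\Z$ keeps track of the displacement. For fixed $h$ and $S$ this is an element of $\bigotimes_{p\notin S}L^2(\Z/p\Z)$, taken with probability measures. We put
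\[ \|w\|^2=j!\sum_{h,S}\nu(S)\|w(\cdot,h,S)\|^2. \]
The model of $\cH_{J,t}$ is defined in the same way, with weights $J!t!\nu(S\cup Q)$. All our operators act by the same formulas, except that a shift adds the same amount to $y$ and to $h$. Split each $L^2(\Z/p\Z)$ into the constants and the functions of mean zero, and let $\kappa$ be the operator which counts the factors of the second kind.

It is convenient to enlarge these spaces. Take orthonormal vectors $e_\varnothing$ and $e_c$ for $c\in\Z/p\Z$. If $\varphi\in L^2(\Z/p\Z)$ has mean $\bar\varphi$, send it to
\[ \bar\varphi\,e_\varnothing+p^{-1/2}\sum_c(\varphi(c)-\bar\varphi)e_c. \]
This is an isometry, and it turns translations into permutations of the $e_c$. Follow it by a rotation, fixing $e_\varnothing$ and within $O(p^{-1/2})$ of the identity, so that the normalized indicator of $p\mid y$ goes to
\[ \epsilon_p=p^{-1/2}e_\varnothing+(1-1/p)^{1/2}e_0. \]
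Evaluation at $y\equiv0\pmod p$ becomes $\sqrt p\,\langle\,\cdot\,,\epsilon_p\rangle$, and multiplication by the indicator becomes the projection onto $\epsilon_p$. These formulas extend all our operators and their adjoints to the enlarged spaces, and it is enough to bound the extensions.

A basis element of an enlarged space is a \emph{state}. It consists of $h$, the labels, and a set $\fm$ of \emph{records} $(p,c)$, one for each factor $e_c$ that is present. The primes in the records are distinct from each other and from the labels, and $\kappa=|\fm|$. Let $\kappa_0$ count the records with $c=0$. We usually omit $h$. The operators $\cS$, $\cK$, $\cG$ leave records alone, $\rho$ creates and removes only records with $c=0$, and
\begin{equation}\label{pick}
C_t\psi(S,Q,\fm)=\sum_{Q_1\subset Q}\ \prod_{p\in Q_1}\sqrt{p-1}\cdot\psi\bigl(S,\fm\cup\{(p,0):p\in Q_1\}\bigr).
\end{equation}
Write $C_{t,0}$ for the term $Q_1=\varnothing$. Shifts preserve $\kappa$. On states with $O(K)$ records, a shift differs by $O(KP^{-1/2})$ in norm from the one which simply adds its amount to $h$ and to every $c$. In this section we use the latter.

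\begin{lem}\label{damping}
We have $\|2^{-\kappa_0}C_t\|\ll\lambda^{-t/2}$. On states with $O(K)$ records, $C_t$, $D_\beta$ and their adjoints have norm at most $L^{O(1)}$. Each of the operators
\[ 2^{\kappa_0}\rho\,2^{\kappa_0},\qquad 2^\kappa\rho\,2^{-\kappa},\qquad 3^{\omega^*}4^{-\kappa} \]
has norm $O(1)$.
\end{lem}
\begin{proof}
Apply the Cauchy--Schwarz inequality to \eqref{pick} and use $(p-1)\nu(p)\leq1/\lambda$. A state with $\kappa_0=j$ arises from at most $(1+j)^t$ sets $Q_1$. This gives the claims about $C_t$. The operator $D_\beta^*$ is the analogue of $C_1$ on $\cH_{J-1}$, restricted to new labels in $\beta$ and followed by an average, so the same argument applies.

The last three operators are tensor products over $p$. Each factor is a contraction on the span of the $e_c$ with $c\neq0$. On the span of $e_\varnothing$ and $e_0$ it has the form
\[ \begin{pmatrix}1+O(1/p)&O(p^{-1/2})\\ O(p^{-1/2})&b\end{pmatrix},\qquad |b|\leq\tfrac34+O(1/p). \]
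Such a matrix has norm $1+O(1/p)$, and $\sum_{p\in\cP}1/p\leq1$.
\end{proof}

For the rest of this section, all vectors have at most $K$ records. Each of the \emph{elementary factors}
\[ C_t,\quad C_t^*,\quad \cS,\quad \cK,\quad \cG,\quad \rho,\quad U,\quad U^*,\quad 1-\tau B \]
is compressed to this subspace, and $F$, $V$, $\cN$, $\cW$ denote the products of the compressed factors.

Let $Z$ project onto the states with $\kappa_0\geq1$. Let $Z'$ project onto the states having a record $(p,\pm n[S])$, where $S$ is the set of $J$ labels. Such a record has nonzero residue. Hence
\begin{equation}\label{hits}
Z'C_t=C_tZ',\qquad Z'\rho=\rho Z',\qquad UZ=Z'UZ,\qquad ZU=ZUZ'.
\end{equation}

We regard a function of $S$ as a symmetric function on $(\cP^J,\nu^J)$, and this preserves norms. It vanishes unless the tuple is \emph{proper}, meaning that its primes are distinct from each other and from those in the records. We also allow arbitrary functions on $\cP^J$. Then $\Theta$ denotes the projection onto proper tuples, and $Z'$ is taken to be zero on the others. Let $\E_j$ average the $j$th label over its bin, with weights $\nu(p)/\nu_\beta$, and put
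\[ \Pi=1-\prod_{j=1}^J(1-\E_j)=\sum_{j=1}^J\E_j\Pi_j,\qquad \Pi_j=\prod_{l<j}(1-\E_l). \]
Fix the records and all labels but one. If these form part of a proper tuple, then at most $J+K$ values of the last label are improper, and at most $2K$ values give a state in the range of $Z'$. Therefore
\begin{equation}\label{sparse}
\E_j\Theta\approx\Theta\E_j,\qquad \Pi\Theta\approx\Theta\Pi,\qquad \Pi Z'\approx0.
\end{equation}

Fix the set of primes in the records, and take Fourier transforms in $h$ and in the residues. A shift by an integer $m$ then becomes multiplication by $e(\alpha m)$, for a frequency $\alpha$. Let $\pi_j$ be the product of the labels other than $p_j$, and let $\beta_j$ be the bin of $p_j$. Define
\[ B_0=\frac1J\sum_{j=1}^J\nu_{\beta_j}\,\sigma(\alpha\pi_j)\,\E_j,\qquad \sigma(x)=\sum_{q\leq R}\Bigl|\frac1T\sum_{h=1}^Te(qhx)\Bigr|^2, \]
and $F_0=(1-\tau B_0)^g$. Then $0\leq B_0\leq R$ and $B_0=\Pi B_0\Pi$.

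\begin{lem}\label{compare}
On proper symmetric vectors with at most $K$ records, we have $B\approx\Theta B_0\Theta$, even before the output of $B$ is compressed. Moreover, $F\approx F_0$ and $FZ\approx Z$ on these vectors.
\end{lem}
\begin{proof}
Given a state with at most $K+1$ records, at most $K+1$ of the shifts by $qh[S]$ with $1\leq h\leq T$ give some record the residue $0$. So $\|A_qZ\|^2\leq(K+1)/T$, by the Cauchy--Schwarz inequality. The same holds with $K+2$ records and $K+2$ in the bound.

By the adjoint of \eqref{pick}, $D_\beta$ is the sum of two operators. The first is $\psi\mapsto\sum_{p\in\beta}\nu(p)\psi(S\cup\{p\},\fm)$, and the second maps into the range of $Z$. The second is negligible once $A_q$ is applied. Using only the first in the definition of $B$, and using symmetry in the labels, gives $\Theta B_0\Theta$. Since $g\leq L^{O(1)}$, it follows from \eqref{sparse} that $F\approx F_0$. Both parts of $D_\beta$ preserve the range of $Z$, so $BZ\approx0$ and $FZ\approx Z$.
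\end{proof}

\begin{lem}\label{ideal}
If $A_1$ is large enough, then $\|\Pi U\Pi F_0\|\ll L^{-10}$.
\end{lem}
\begin{proof}
Fix $\alpha$, so that $U$ multiplies by $e(n\alpha p_1\cdots p_J)$. Let $\bar\pi_j$ be the product of the left endpoints of the intervals defining the bins $\beta_l$, $l\neq j$. Then $1\leq\pi_j/\bar\pi_j\leq3$. Let $M_j$ be the indicator that
\[ \Bigl|\alpha\pi_j-\frac aq\Bigr|\leq\frac RP\cdot\frac{\pi_j}{\bar\pi_j}\quad\mbox{for some fraction with $q\leq R$.} \]
It does not depend on $p_j$. By the choice of $T$ we have $\sigma(\alpha\pi_j)\geq M_j/2$. Hence $M_j\E_j\leq O(J^2)B_0$, and
\begin{equation}\label{major}
\|M_j\E_jF_0\|^2\ll J^2\|F_0B_0F_0\|\leq J^2/(g\tau)\leq J^2L^{-50}.
\end{equation}

We claim that
\begin{equation}\label{minor}
\|\E_iU\E_j(1-M_j)\|\leq L^{-20}
\end{equation}
for all $i$ and $j$. For $i=j$ the operator multiplies by an average of $e(n\alpha\pi_jp)$ over a bin, and the first part of (iii) applies. For $i\neq j$, fix the other labels and the two bins, and put $\vartheta=\alpha\pi_j/p_i$. Then $\E_iU\E_j$ takes a function of $p_i$ to a function of $p_j$ by the kernel $e(n\vartheta p_ip_j)$. If its norm exceeds $L^{-20}$, then by (iii) the number $\vartheta$ is within $L^{O(1)}/P^2$ of a fraction with denominator $L^{O(1)}$. For large $A_1$ this gives $M_j=1$ for every $p_i$, and \eqref{minor} follows.

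Next we show that $M_j\E_l\approx\E_lM_j$ for $l\neq j$. Fix the labels other than $p=p_l$, fix the bin of $p$, and put $\vartheta=\alpha\pi_j/p$. There are two cases.

\noindent\textbf{Case 1}: Suppose that $M_j=1$ for at most $P^{9/10}$ primes $p$ in the bin. Then both $M_j\E_l$ and $\E_lM_j$ are negligible.

\noindent\textbf{Case 2}: Otherwise there is a $q\leq R$ such that $\|q\vartheta p\|\leq3R^2/P$ for at least $P^{9/10}/R$ of these primes. Here $\|\cdot\|$ is the distance to the nearest integer. Two of the primes differ by some $t\leq2RP^{1/10}$, so $\gamma=\|qt\vartheta\|\leq6R^2/P$. All of them satisfy $\|\gamma p\|\ll R^3P^{-9/10}$ and $\gamma p\leq12R^2$. Thus $\gamma p$ has the same nearest integer for $\gg P^{9/10}R^{-3}$ of them, and comparing the least and the greatest gives $\gamma\ll R^6P^{-9/5}$. Hence
\[ \vartheta=a'/q'+\gamma',\qquad \gcd(a',q')=1,\quad q'\ll R^2P^{1/10},\quad \gamma'\ll R^6P^{-9/5}. \]
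The fraction $a'p/q'$ is reduced, and any other fraction with denominator at most $R$ is at least $1/(q'R)$ away from it. So $M_j=1$ exactly when $q'\leq R$ and $|\gamma'|\leq R(\pi_j/p)/(P\bar\pi_j)$. This condition does not depend on $p$, so $M_j$ commutes with $\E_l$ here.

It follows that $M_j\Pi_j\approx\Pi_jM_j$. By \eqref{major} and \eqref{minor},
\[ \|\Pi U\Pi F_0\|\leq\sum_{i,j}\|\E_iU\E_j\Pi_jF_0\|\ll J^2(L^{-20}+JL^{-25})\ll L^{-10}.\qedhere \]
\end{proof}

\begin{thm}\label{model}
In the compressed model, $\|\cW\|\ll\eta$.
\end{thm}
\begin{proof}
Let $\|\psi\|=1$ and $\Psi=UFV\psi$. We must show that $\langle\cN\Psi,\Psi\rangle\ll\eta$.

Fix $\fm$ and a set $W$ of $J+t$ labels, and consider its divisions $W=S\cup Q$. By Lemma \ref{generic}(b), the proportion of them for which $S$ is generic and the state is in the range of $Z'$ is $O(K/J^t)$. So if $a$ is supported on such states, the Cauchy--Schwarz inequality gives
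\begin{equation}\label{thin}
\bigl\|\cS|a|\bigr\|\ll(K/J^t)^{1/2}\|a\|.
\end{equation}
Write $V^*=(\rho\,2^{\kappa_0})\,\cS\cG\,(2^{-\kappa_0}C_s)$. Then Lemma \ref{damping}, \eqref{hits} and \eqref{thin} give
\begin{equation}\label{Vbounds}
\|V\|\ll\lambda^{-s/2},\qquad \|Z'V\|\ll\lambda^{-s/2}(K/J^s)^{1/2}.
\end{equation}

Put $\phi=(1-Z)V\psi$. By \eqref{pick}, $\phi=C_{s,0}^*\psi'$, where $\psi'=(1-Z)\cS\cG\rho\psi$. Thus $\phi$ is the integral of a symmetric function $\psi'$ of $J+s$ labels over the last $s$ of them, and $\|\psi'\|\leq1$. Decompose $\psi'$ into the orthogonal parts
\[ \psi'_I=\prod_{i\in I}\E_i\prod_{i\notin I}(1-\E_i)\psi',\qquad I\subset\{1,\ldots,J+s\}. \]
Only $I=\{J+1,\ldots,J+s\}$ contributes to $(1-\Pi)\phi$. By symmetry, all the parts with $|I|=s$ have the same norm. Hence $\|(1-\Pi)\phi\|\ll J^{-s/2}$.

By Lemma \ref{compare},
\[ \Psi\approx UZV\psi+U(1-\Pi)\phi+U\Pi F_0\phi. \]
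Also $\Theta ZU\Pi\approx0$, by \eqref{hits} and \eqref{sparse}. So $\Psi\approx\Psi_1+\Psi_2+\Psi_3$, where
\begin{align*}
\Psi_1&=\Theta U(1-\Pi)\phi,\\
\Psi_2&=ZUZV\psi,\\
\Psi_3&=\Theta(1-Z)(UZV\psi+U\Pi F_0\phi).
\end{align*}
The vector $\Psi_2$ lies in the range of $Z'$, and it is supported on generic $S$ because $V\psi$ is. We have $Z\Psi_3=0$. By \eqref{hits}, \eqref{sparse}, \eqref{Vbounds} and Lemma \ref{ideal},
\begin{gather*}
\|\Psi_1\|\ll J^{-s/2},\qquad \|\Psi_2\|\ll\lambda^{-s/2}(K/J^s)^{1/2},\\
\|\Psi_3\|\ll\lambda^{-s/2},\qquad \|\Pi\Psi_3\|\ll L^{-10}.
\end{gather*}
Since $\cN$ is self-adjoint, it remains to bound $\langle\cN\Psi_i,\Psi_j\rangle$ for $i\leq j$.

\medskip
\noindent\textbf{Case 1}: Suppose that $i,j\leq2$. The form is $\langle\cK a,b\rangle$, where $a=2^{\kappa_0}\rho C_r\Psi_i$ and $b=2^{-\kappa_0}C_r\Psi_j$. The entries of $\cK$ are at most a constant times those of $\cS$, so the form is $\ll\|\cS|a|\|\,\|\cS|b|\|$. Apply Lemma \ref{damping}, and apply \eqref{thin} to each occurrence of $\Psi_2$. These terms total
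\[ \ll\lambda^{-r}\bigl(J^{-s/2}+\lambda^{-s/2}KJ^{-5/2}\bigr)^2\ll\eta, \]
since $s\geq3$ and $K^2\leq J^{5/2}$.

\medskip
\noindent\textbf{Case 2}: Suppose that $(i,j)=(1,3)$. Since $Z\Psi_3=0$, we have $C_r\Psi_3=C_{r,0}\Psi_3$. So on proper tuples of $J+r$ labels, $\cK C_r\Psi_3$ is the average of $\binom Jr$ copies of $\Psi_3$, each omitting a different set of $r$ labels. The corresponding copies of $(1-\Pi)\Psi_3$ are orthogonal on $\cP^{J+r}$. Indeed, for any two of them there is a label on which one does not depend and in which the other has mean zero. Hence $\|\cK C_r\Psi_3\|\ll\lambda^{-s/2}J^{-r/2}$, and
\[ \langle\cN\Psi_1,\Psi_3\rangle\ll\|\rho C_r\Psi_1\|\,\|\cK C_r\Psi_3\|\ll\lambda^{-5/2}J^{-5/2}\leq\eta. \]

\medskip
\noindent\textbf{Case 3}: Suppose that $(i,j)=(2,3)$ or $(3,3)$. Let $S$, $Q$, $Q'$ now be tuples of $J-r$, $r$, $r$ labels, integrated with respect to $\nu$. Then
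\[ \langle\cN\Psi_i,\Psi_3\rangle=\sum_{h,\fm}\iiint(\rho C_r\Psi_i)(S\cup Q',Q,\fm)\,\overline{\Psi_3(S\cup Q,\fm)}. \]
If $i=2$, the first factor lies in the range of $Z'$. For fixed $S$, $Q$ and $\fm$, it vanishes outside a set of $Q'$ of measure $O(K/N)$. The second factor does not depend on $Q'$, so the form is negligible by the Cauchy--Schwarz inequality.

If $i=3$, only states with $\kappa_0=0$ contribute. For proper tuples the first factor is then $\Psi_3(S\cup Q',\fm)$ times $\prod(1-1/p)$, taken over the primes of $\cP$ that occur in neither the labels nor the records. This product is within $O(K/P)$ of a constant between $0$ and $1$. The factors $\Psi_3$ already enforce every condition for a proper tuple except $Q\cap Q'=\varnothing$, and by Schur's test we may drop that condition with negligible error. What remains is at most
\[ \sum_{h,\fm}\int_S\Bigl|\int_Q\Psi_3(S\cup Q,\fm)\Bigr|^2\leq\|\E_J\Psi_3\|^2\leq\|\Pi\Psi_3\|^2\ll L^{-20}.\qedhere \]
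\end{proof}

\section{Return to the Integers}\label{integers}

\begin{proof}[Proof of Theorem \ref{form}]
We return to the model before its enlargement, with uncompressed operators. For a vector $w$ in it and an integer $y_0$, let $w^{y_0}$ be the function on labelled integers obtained by putting $h=y-y_0$. The map $w\mapsto w^{y_0}$ commutes with all our operators. Define
\[ \inorm{w}^2=\frac1Y\sum_{X\leq y_0<X+2Y}\|w^{y_0}\|^2. \]
Suppose that $w$ has $\kappa\leq5K$. Fix $h$ and the labels, and write $y$ as $x$ times the product of the labels. Then $w$ is a trigonometric polynomial in $x$ whose frequencies have denominators at most $(2P)^{5K}$. By \eqref{sizes}, this bound and the product of the labels are both $X^{o(1)}$. So the dual form of the large sieve \cite[Ch.~7]{IK} gives
\begin{equation}\label{sieve}
\inorm{w}\ll\|w\|\qquad(\kappa\leq5K).
\end{equation}

Fix a pair $(S_0,Q_0)$, and let $w_0$ be the indicator of $h=0$ and $(S,Q)=(S_0,Q_0)$. This vector has $\kappa=0$. Write $\cW^k=W_m\cdots W_1$ as a product of elementary factors. Then $m\leq L^{O(1)}$, and all but $O(k)$ of the factors are $1-\tau B$. Define successively
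\[ W_jw_{j-1}=w_j+v_j, \]
where $w_j$ has $\kappa\leq K$ and $v_j$ has $\kappa>K$. Thus
\begin{equation}\label{telescope}
\cW^kw_0=w_m+\sum_{j=1}^mW_m\cdots W_{j+1}v_j.
\end{equation}
By Theorem \ref{model}, $\|w_m\|\leq(C\eta)^k\|w_0\|$ for a constant $C$.

On vectors with $\kappa\leq K$, each operator $2^\kappa W_j2^{-\kappa}$ has norm at most $L^{O(1)}$. This follows from Lemma \ref{damping}, since the factors other than $\rho$ change $\kappa$ by $O(1)$. For $W_j=1-\tau B$ the norm is at most $1+O(P^{-c})$. Indeed, $W_j$ changes $\kappa$ by at most one, and by Lemma \ref{compare} it differs negligibly from a contraction that preserves $\kappa$. Therefore
\begin{equation}\label{tails}
\|2^\kappa W_jw_{j-1}\|\leq L^{O(k)}\|w_0\|,\qquad \|v_j\|\leq2^{-K}L^{O(k)}\|w_0\|.
\end{equation}

We claim that $\inorm{v_j}\ll2^{-K}L^{O(k)}\|w_0\|$ as well. For $W_j\neq\rho$ this follows from \eqref{sieve}. For $W_j=\rho$, use the Bonferroni inequalities:
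\[ \rho'=\sum_{i<4K}(-1)^i\binom{\omega^*}{i},\qquad |\rho-\rho'|\leq\binom{\omega^*}{4K}\leq2^{-4K}3^{\omega^*}. \]
Write $v_j=(\rho'w_{j-1}-w_j)+(\rho-\rho')w_{j-1}$. The first term has $\kappa\leq5K$. The second is bounded pointwise by the absolute value of $\binom{\omega^*}{4K}w_{j-1}$, which also has $\kappa\leq5K$. By \eqref{sieve} and Lemma \ref{damping},
\[ \inorm{v_j}\ll\|v_j\|+2^{-4K}\|3^{\omega^*}w_{j-1}\|\ll\|v_j\|+2^{-2K}\|w_{j-1}\|, \]
and the claim follows from \eqref{tails}.

All the displacements in \eqref{telescope} are $X^{o(1)}$, so the norm bounds of Section \ref{labels} apply on the integers. There $1-\tau B$ is a contraction, and the other factors have norm at most $L^{O(1)}$. Since $k\log L=o(K)$, we conclude that
\[ \inorm{\cW^kw_0}\ll\bigl((C\eta)^k+2^{-K}L^{O(k)}\bigr)\|w_0\|\ll(C\eta)^k\|w_0\|. \]

Now $w_0^{y_0}$ is the indicator of the point $(y_0,S_0,Q_0)$ if $[S_0\cup Q_0]$ divides $y_0$, and is zero otherwise. The squared norm of that indicator is $[S_0\cup Q_0]\,\|w_0\|^2$. Cover $[X,Y]$ by consecutive intervals $I$ of length $H$ inside $[X,X+2Y)$, and let $1_I$ denote restriction to $y\in I$. Since $\cW$ is self-adjoint, Jensen's inequality gives $\|\cW1_I\|^k\leq\|\cW^k1_I\|$. Bounding the last norm by the Hilbert--Schmidt norm, we obtain
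\[ \sum_I\|\cW1_I\|^{2k}\ll Y(C\eta)^{2k}\sum_{S_0,Q_0}\frac1{[S_0\cup Q_0]}\leq Y(C\eta)^{2k}. \]

Let $I^+$ be the union of $I$ and its two neighbours. Then
\[ |\langle\cW f,f\rangle|\leq\sum_I\|\cW1_I\|\,\|1_If\|\,\|1_{I^+}f\|. \]
The intervals with $\|\cW1_I\|\leq2C\eta$ contribute $O(\eta\|f\|^2)$. For the others, the sum of $\|\cW1_I\|$ is
\[ \ll(2C\eta)^{1-2k}Y(C\eta)^{2k}\ll4^{-k}Y, \]
while $\|1_{I^+}f\|\leq P^{O(J)}$ trivially. They contribute at most $4^{-k}XP^{O(J)}$, which is $O(2^{-k}X)$ by \eqref{sizes}.
\end{proof}

This completes the proofs of Theorems \ref{variance} and \ref{main}.

\end{document}
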